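# The Cosmological Slingshot without Symmetry: A Generic Bounce for Rippled Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cosmological Slingshot obtains a bouncing Universe from a flat D3-brane passing a stack of D3-branes. We remove the assumption of flatness. The brane is given an arbitrary smooth periodic shape, velocity and electromagnetic field, and is evolved with the full Dirac-Born-Infeld and Wess-Zumino action in $AdS_5\times S^5$ or a multi-centre throat. Let $\epsilon$ be the small parameter of the non-relativistic regime. We prove that, outside a set of impact vectors of measure $O(\epsilon)$, the solution exists for all time. Its induced metric is a geodesically complete bounce with bounded curvature, no particle horizon and uniformly small shear. The exponent is optimal: some rippled branes fail on a set of measure of order $\epsilon$, against $\epsilon^{5/2}$ for a flat brane. We also show that every flat bouncing orbit in $AdS_5\times S^5$, however relativistic, is nonlinearly stable.

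## 1. Introduction

In February 1974 Mariner 10 swung past Venus on its way to Mercury. To plan such a manoeuvre it is enough to treat the craft as a point and to aim it well. A brane is harder to aim. It can ripple, and a crest that reaches too far down may be lost although the centre of mass passes safely.

Germani, Grandi and Kehagias [1] proposed that the early Universe is a probe D3-brane swinging past a stack of D3-branes. The induced, or mirage, metric [2] contracts and then re-expands. In $AdS_5\times S^5$, a flat brane of energy $U$ and angular momentum $l$ bounces when $l^4>8U^3$. Homogeneous bounces are also known in conifold throats [3, 4, 5].

Much less is known without symmetry. Inhomogeneities have been treated at linear order [5, 6, 7] and for special radial embeddings [8]. The closest nonlinear study is that of Saremi, Kofman and Peet [9], who found by an asymptotic series that generic ripples on a radially falling brane grow until it folds. The isotropy arguments of [1, 5] compare powers of the scale factor in a Friedman equation. The global existence theorems of [10] concern small, decaying perturbations of a plane in Minkowski space. None of these results says whether a brane that is far from flat bounces.

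We prove that it does, with few exceptions. The geometric reason is that the history of the brane is four dimensional, while the transverse space is six dimensional. We borrow this count from [11], where it singles out 3-branes in a brane gas. The count ignores the forces, which diverge at the stack, and our main task is to control them. The results are as follows.

**Genericity** Ripples may be much larger than the impact parameter and may move faster than the centre of mass. For every such profile, the impact vectors that fail to give a non-singular bounce have measure $O(\epsilon)$ (Theorem 1).

**Horizon and isotropy** The resulting Universe is geodesically complete and has no particle horizon. Its shear stays small throughout the nonlinear evolution. For nearly flat branes, a complete bounce persists in the whole relativistic range $l^4>8U^3$ (Theorem 2).

**Capture** The bound $O(\epsilon)$ cannot be improved (Theorem 3).

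### 1.1. Framework

The background has stacks at finitely many points $Q_i\in\mathbb R^6$:

$$ds^2=h^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+h^{1/2}dX\cdot dX,\qquad h=L^4\sum_i\frac{w_i}{|X-Q_i|^4},$$

where $w_i>0$ and $\sum w_i=1$. One stack gives $AdS_5\times S^5$. In static gauge the bosonic action of the probe is

$$S=T_3\int \frac{d^4x}{h}\Big[1-\sqrt{-\det(\eta+h\,\partial X\cdot\partial X+h^{1/2}F)}\Big]+T_3\int C^{\rm mag},\tag{1.1}$$

with $dC^{\rm mag}=\pm *_6dh$. The last term is the magnetic Wess-Zumino coupling [12]. It vanishes on a flat brane but must be kept here. Its sign will not matter.

We take the fields periodic in space, with arbitrary period $\lambda$. We measure $x^\mu=(t,x)$ in units of $\lambda$, $X$ in units of a length $R$, and $F$ in units of $R/\lambda$. Up to an overall factor, this replaces $h$ in (1.1) by

$$s=\epsilon^2f(X),\qquad f=\sum_iw_i|X-Q_i|^{-4},\qquad \epsilon=\frac{L^2}{R\lambda}.$$

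The induced metric becomes

$$g=(L/\epsilon)^2a^2\hat g,\qquad a=f^{-1/4},\qquad \hat g=\eta+s\,\partial X\cdot\partial X .\tag{1.2}$$

For a flat brane, choose $R$ to be the impact parameter and $R/\lambda$ the speed at infinity. Then $\epsilon^2=8U^3/l^4$, so $\epsilon\ll1$ is exactly the non-relativistic regime of [1].

Below, $d(X)$ is the distance to the nearest stack, $\langle\cdot\rangle$ is the spatial average, and $\|\cdot\|$ is the spatial $L^2$ norm. The symbol $\nabla$ denotes spatial derivatives of fields, and $\partial$ includes the time derivative.

## 2. Rippled D3-branes in the throat

**Equations of motion** The first term of (1.1) has Lagrangian $s^{-1}\ell(\sqrt s\,\partial X,\sqrt s\,F)$. The function $\ell$ is even and analytic near zero, and its quadratic part describes six free scalars and a Maxwell field. Let $P$ and $D$ be the momenta that this Lagrangian assigns to $X$ and to the gauge potential. Let $B$ be the magnetic field, and put

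$$G_j=\partial_jX,\qquad u=(P,G_1,G_2,G_3,D,B).$$

The Legendre transform inherits the evenness and the scaling in $s$. Hence

$$H=\tfrac12|u|^2+V(X,u),\qquad V=s\,\mathcal V(s,u),$$

with $\mathcal V$ analytic for small $s|u|^2$. Writing partial derivatives of $H$ as subscripts, the equations of motion are

$$\partial_tX=H_P,\qquad \partial_tP=\partial_jH_{G_j}-H_X+W,\qquad \partial_tG_j=\partial_jH_P,$$

$$\partial_tD={\rm curl}\,H_B,\qquad \partial_tB=-{\rm curl}\,H_D .$$

The magnetic force is $W_I=\pm\epsilon^2\varepsilon_{IJKLMN}\,\partial_Jf\,H_P^KG_1^LG_2^MG_3^N$.

The derivative terms have the form $J^j\partial_jH_u$, with constant symmetric matrices $J^j$. The system therefore reads

$$\partial_tX=P+V_P,\qquad \partial_tu=J^jA\,\partial_ju+\Sigma(X,u),\tag{2.1}$$

$$A=H_{uu}=1+V_{uu},\qquad \Sigma=J^jV_{uX}G_j+(W-V_X,0,\dots,0).$$

The constraint $G_j=\partial_jX$ propagates, because $\partial_t(G_j-\partial_jX)=V_{PX}(G_j-\partial_jX)$. The conditions ${\rm div}\,D={\rm div}\,B=0$ then propagate as well.

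When $A$ is positive it symmetrizes (2.1), as usual for a convex energy [13]. The standard local theory then applies [14]. Smooth data give a unique smooth solution, depending continuously on the data in $H^k$ for $k\ge3$. It continues while its $H^3$ norm is bounded and its values stay in a compact set on which $A$ is smooth and positive.

For bounded $u$ and small $\epsilon^2d^{-4}$ we have

$$|\partial_X^i\partial_u^jV|\le C\epsilon^2d^{-4-i},\qquad |\partial_X^i\partial_u^j(W,\Sigma)|\le C\epsilon^2d^{-5-i}.\tag{2.2}$$

The constants do not depend on the positions of the stacks.

**Free motion** At $\epsilon=0$ the system reduces to the wave and Maxwell equations. We write a smooth free motion as $(X_0,u_0)$, with

$$X_0=b+Y(t,x),\qquad \langle Y\rangle=vt,\qquad d_0=d(X_0).$$

We call $b$ the *impact vector* and $(Y,u_0)$ the *profile*. Fix any $M\geq1$, as large as desired, and assume

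$$\|u_0(0)\|_{H^6}\le M,\qquad |v|\ge1/M,\qquad |b|\le M.\tag{2.3}$$

Unless stated otherwise, positive constants $c,C$ depend only on $M$ and on the stacks.

The free flow conserves the $H^6$ norm. Thus $|\nabla^ku_0|\le C$ for $k\le4$, the map $Y$ is Lipschitz, and $|Y-vt|\le C$. It follows that there is $T\le C$ such that

$$d_0\ge\max(1,c|t|)\ \ \text{for }|t|\ge T,\qquad d_0\le C\ \ \text{for }|t|\le T.\tag{2.4}$$

### 2.1. Passing the stack

We first give a sufficient condition for the true brane to follow the free one. We will apply it after magnifying the closest approach to unit size, so the constants must not depend on the size of the torus.

**Proposition 1.** *Consider (2.1) on a torus of side $\Lambda\ge1$, with $\epsilon^2$ replaced by $\delta$. Let $(X_0,u_0)$ be a smooth free motion on an interval $I\ni t_0$, with*

$$d_0\ge1,\qquad |u_0|\le M_1,\qquad |\nabla^ku_0|\le M_1/\Lambda\quad(1\le k\le4).$$

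*Put*

$$m(t)=\sup_xd_0^{-4},\qquad q(t)=\|d_0^{-5}\|+\Lambda^{-1}\|d_0^{-4}\|,$$

$$K=\sup_Im+\int_I(m+q)\,dt+\sup_{t\in I}\,m(t)^{1/4}\Big|\int_{t_0}^t|t-t'|\,\langle d_0^{-5}\rangle(t')\,dt'\Big| .$$

*There are $c,C$, depending only on $M_1$, with the following property. If $\delta K\le c$, the solution equal to $(X_0,u_0)$ at $t_0$ exists on all of $I$, and*

$$\|u-u_0\|_{H^3}\le C\delta K,\qquad |X-X_0|\le C\delta K\,d_0.\tag{2.5}$$

*Proof.* Set $z=u-u_0$ and $\xi=X-X_0$. Work on the maximal interval around $t_0$ on which

$$\|z\|_{H^3}\le1,\qquad |\xi|\le d_0/2.\tag{2.6}$$

The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ are uniform in $\Lambda\ge1$. Hence $u$ and $\nabla u$ are bounded. Also $d(X)\ge d_0/2$ and $\delta m\le c$. So (2.2) holds with $d_0$ in place of $d$, and $\frac12\le A\le2$. By (2.1), $\partial_tX$ and $\partial_tu$ are bounded, which gives $|\partial A|\le C\delta m$.

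Now differentiate $V_{uu}(X,u)$ or $\Sigma(X,u)$ up to three times in space. Since $\nabla X$ is a component of $u$, each term contains at most one derivative of $z$ of order two or more. All other derivatives of the fields are bounded. Therefore, for $k\le3$,

$$|\nabla^kV_{uu}|+d_0|\nabla^k\Sigma|\le C\delta\,d_0^{-4}\Big(1+\sum_{2\le i\le k}|\nabla^iz|\Big).\tag{2.7}$$

The difference $z$ obeys

$$\partial_tz=J^jA\,\partial_jz+\mathcal F,\qquad \mathcal F=J^jV_{uu}\partial_ju_0+\Sigma .$$

By (2.7),

$$\|\mathcal F\|_{H^3}\le C\delta\,(q+m\|z\|_{H^3}).$$

For spatial multi-indices $|\alpha|\le3$, the same estimate gives

$$|[\partial^\alpha,A]\partial_jz|\le C\delta m\,\big(|\nabla z|+|\nabla^2z|+|\nabla^3z|+|\nabla^2z|^2\big).$$

The $L^2$ norm of the right side is at most $C\delta m\|z\|_{H^3}$, by $H^1\subset L^4$ and (2.6).

Let $\mathcal E^2=\sum_{|\alpha|\le3}\int\partial^\alpha z\cdot A\,\partial^\alpha z$. The matrices $AJ^jA$ are symmetric, so an integration by parts removes the fourth derivatives from $d\mathcal E^2/dt$. The preceding bounds leave

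$$|d\mathcal E/dt|\le C\delta\,(m\mathcal E+q),\qquad \mathcal E(t_0)=0.$$

Gronwall's inequality gives the first half of (2.5).

It remains to bound $\xi$, whose gradient is a component of $z$. Expanding in wave vectors $k\in(2\pi/\Lambda)\mathbb Z^3$ and using Cauchy-Schwarz,

$$|\xi-\langle\xi\rangle|\le C\Big(\Lambda^{-3}\sum_{k\ne0}\frac1{|k|^2(1+|k|^2)}\Big)^{1/2}\|\nabla\xi\|_{H^1}\le C\delta K .$$

The bracket is bounded uniformly in $\Lambda$, because the corresponding integral over $\mathbb R^3$ converges. The averages obey

$$\frac d{dt}\langle\xi\rangle=\langle P-P_0\rangle+\langle V_P\rangle,\qquad \frac d{dt}\langle P-P_0\rangle=\langle W-V_X\rangle .\tag{2.8}$$

Here $|\langle V_P\rangle|\le C\delta m$ and $|\langle W-V_X\rangle|\le C\delta\langle d_0^{-5}\rangle$. Integrating twice,

$$|\langle\xi\rangle|\le C\delta K(1+m^{-1/4})\le C\delta Kd_0 .$$

This proves (2.5). For small $c$ it strictly improves (2.6), so the solution continues to all of $I$. ∎

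### 2.2. Counting the near misses

The next lemma holds for every profile. No transversality or non-degeneracy is assumed.

**Lemma 1.** *For each profile satisfying (2.3) and each $0<\rho\le1$, there is a set $\mathcal B_\rho\subset\mathbb R^6$ of measure at most $C\rho^2$ with the following property. If $|b|\le M$ and $b\notin\mathcal B_\rho$, then $d_0\ge\rho$ everywhere and*

$$\rho^3\int_{\mathbb R}\sup_xd_0^{-4}\,dt+\rho^{5/2}\int_{\mathbb R}\|d_0^{-5}\|\,dt\le C.\tag{2.9}$$

*Proof.* By (2.4) only $|t|\le T$ matters. Cover $[-T,T]\times\mathbb T^3$ by $C\rho^{-4}$ cubes of side $\rho$. The map $Y$ sends each into a ball of radius $C\rho$. Hence the vectors $b$ with $d_0<\rho$ somewhere have measure at most $C\rho^{-4}\rho^6=C\rho^2$. We discard them.

For $r\le1$, let $\mu_r(t,b)$ be the volume of $\{x:d_0(t,x)<r\}$. Let $\chi_r(t,b)$ equal $1$ if this set is non-empty and $0$ otherwise. The same covering at fixed $t$ gives $\int\chi_r\,db\le Cr^3$. Fubini's theorem gives $\int\mu_r\,db\le Cr^6$. By Cauchy-Schwarz,

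$$\int\mu_r^{1/2}\,db\le Cr^{9/2}.$$

Let $r$ run over the values $2\rho,4\rho,\dots$ not exceeding $1$. For the remaining $b$, decompose according to $r/2\le d_0<r$:

$$\sup_xd_0^{-4}\le C+C\sum_rr^{-4}\chi_r,\qquad \|d_0^{-5}\|\le C+C\sum_rr^{-5}\mu_r^{1/2}.$$

The left side of (2.9) is therefore at most $C+C\Theta(b)$, where

$$\Theta(b)=\int_{-T}^T\sum_r\big(\rho^3r^{-4}\chi_r+\rho^{5/2}r^{-5}\mu_r^{1/2}\big)\,dt .$$

Now

$$\int\Theta\,db\le C\sum_r\big(\rho^3r^{-1}+\rho^{5/2}r^{-1/2}\big)\le C\rho^2 .$$

So $\{\Theta>1\}$ has measure at most $C\rho^2$, and we discard it too. ∎

## 3. Slingshot cosmology without symmetry

We can now state the main result. Let $\hat\sigma$ be the shear, in the metric $\hat g$, of the observers orthogonal to the slices of constant $t$. Tensor components are taken in an orthonormal frame adapted to these observers.

**Theorem 1.** *There is $C_*$, depending only on $M$ and the stacks, such that the following holds. Let $C_*\sqrt\epsilon\le\rho\le1$ and $\delta=\epsilon^2/\rho^4$. Take any free motion satisfying (2.3) with $b\notin\mathcal B_\rho$, and any time $t_0$. Evolve the data $(X_0,u_0)(t_0)$ with the full action (1.1).*

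*(a) The solution is smooth on $\mathbb R\times\mathbb T^3$, and*

$$d(X)\ge\rho/2,\qquad |u-u_0|\le C\delta,\qquad |X-X_0|\le C\delta\,d_0 .$$

*(b) The induced metric is globally hyperbolic. It is timelike and null geodesically complete in both directions and has no particle horizon.*

*(c) The spatial volume decreases at early times and increases at late times. There are vectors $v_\pm\ne0$ such that*

$$a^2\hat g=|v_\pm|^2t^2\big(\eta+O(1/|t|)\big)\qquad(t\to\pm\infty).$$

*(d) Everywhere, $|{\rm Riem}(g)|\le C\delta/L^2$ and*

$$|\hat g-\eta|\le C\delta\Big(\frac\rho{d_0}\Big)^4,\qquad d_0|\hat\sigma|\le C\delta\Big(\frac\rho{d_0}\Big)^3,\qquad d_0^2\,|{\rm Weyl}(\hat g)|\le C\delta\Big(\frac\rho{d_0}\Big)^2 .$$

*In particular, with $\rho=C_*\sqrt\epsilon$, the exceptional impact vectors have measure at most $C\epsilon$.*

The exceptional set does not depend on $t_0$. The data may thus be set arbitrarily far in the contracting past.

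### 3.1. Early time cosmology

We prove the four statements in the order (a), (d), (c), (b).

**Global existence** Divide $t$, $x$, $X$ and the $Q_i$ by $\rho$. This leaves $u$ unchanged, replaces $\epsilon^2$ by $\delta$, and gives $\Lambda=1/\rho$. The hypotheses of Proposition 1 hold with $M_1\le C$ and $I=\mathbb R$.

We estimate $K$ in the original variables. Its first term is at most $1$. Its second term is

$$\rho^3\int\sup_xd_0^{-4}\,dt+\rho^{5/2}\int\big(\|d_0^{-5}\|+\|d_0^{-4}\|\big)\,dt ,$$

which is bounded by (2.4) and (2.9). Its last term is at most

$$\sup_t\frac{\rho^4}{\inf_xd_0}\int_{\mathbb R}|t-t'|\,\|d_0^{-5}\|(t')\,dt'\le C\rho^{1/2}.$$

Here we used that $\inf_xd_0\ge c\rho(1+|t|)$ and that the integral is at most $C\rho^{-5/2}(1+|t|)$.

Thus $K\le C$. Since $\delta\le C_*^{-4}$, Proposition 1 applies for large $C_*$ and proves (a). With (2.1), it also gives

$$|\partial X|\le C,\qquad |\partial^2X|\le C/\rho .\tag{3.1}$$

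**Isotropy and curvature** From (1.2) and (3.1),

$$|\hat g-\eta|\le\frac{C\epsilon^2}{d_0^4},\qquad |\partial\hat g|\le\frac{C\epsilon^2}{\rho\,d_0^4}.\tag{3.2}$$

Since $|\hat\sigma|\le C|\partial\hat g|$, this gives the stated bounds on $\hat g-\eta$ and $\hat\sigma$.

The metric $\hat g$ is induced on the graph of $X$ by $\eta+s\,dX\cdot dX$. The second fundamental form of this graph is bounded by $C\sqrt s\,(|\partial^2X|+1/d_0)$. The ambient curvature, evaluated on tangent vectors, is bounded by $Cs/d_0^2$. The Gauss equation gives

$$|{\rm Riem}(\hat g)|\le \frac{C\epsilon^2}{\rho^2d_0^4},$$

and hence the Weyl bound. Moreover,

$$cd_0\le a\le Cd_0,\qquad |\partial\ln a|\le \frac C{d_0},\qquad |\partial^2\ln a|\le \frac C{\rho d_0}.\tag{3.3}$$

The conformal transformation law of the curvature then yields

$$|{\rm Riem}(g)|\le \frac{C\epsilon^2}{L^2\rho\, d_0^3}\le \frac{C\delta}{L^2}.$$

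This proves (d). At large $|t|$, the quantity $1/d_0\sim1/|t|$ is the conformal Hubble rate of the limiting Friedman metric in (c). In Hubble units the shear therefore falls like $|t|^{-3}$ in both directions, and it is $O(\delta)$ on the scale $1/d_0$ through the bounce.

**The bounce** By (2.8), $\langle P\rangle=v_\pm+O(t^{-4})$ as $t\to\pm\infty$, and the same holds for $\langle\partial_tX\rangle$. Since $|v_\pm-v|\le C\delta$, the limits are non-zero for large $C_*$. As $\nabla X$ is bounded,

$$X=v_\pm t+O(1),\qquad a=|v_\pm||t|+O(1).$$

With (3.2), this gives the asymptotic metric in (c), which is that of a radiation era.

At large $|X|$ we have $\partial a/\partial X=X/|X|+O(1/|X|)$. Using (3.2) again,

$$\frac d{dt}\int a^3\sqrt{\det\hat g_{ij}}\;d^3x=3|v_\pm|^3\,t|t|+O(|t|).$$

So the volume contracts and then expands, with a positive minimum. This proves (c).

**Singularity and horizon problems** For large $C_*$, causal curves obey $|dx/dt|\le2$, and curves with $|dx/dt|\le\frac12$ are timelike. The slices of constant $t$ are therefore Cauchy surfaces. On the covering space $\mathbb R^3$, the past of any event meets every line of constant $x$. There is no particle horizon.

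Now take a future directed causal geodesic of $a^2\hat g$, with affine parameter $\tau$, momentum $p_\alpha$ and energy $\omega=-p_0>0$. Its mass shell is $\hat g^{\alpha\beta}p_\alpha p_\beta=-\nu a^2$, with $\nu=0$ or $1$. Hence

$$|p|\le C\omega,\qquad \omega\ge c\nu a,\qquad c\,\omega/a^2\le dt/d\tau\le C\omega/a^2 .$$

The geodesic equation gives

$$\frac{d\omega}{d\tau}=\frac{\partial_t\hat g^{\alpha\beta}\,p_\alpha p_\beta}{2a^2}+\nu\,\frac{\partial_ta}a .$$

By (3.3), $|\partial_ta|\le C$, so

$$|d\omega/dt|\le C|\partial\hat g|\,\omega+C\nu .$$

By (3.2), $\sup_x|\partial\hat g|$ is integrable in time. The geodesic thus reaches all values of $t$, and $\omega=O(1+|t|)$. Since $a\ge c|t|$ at large $|t|$, the rate $d\tau/dt$ grows at least linearly. The affine length is infinite in both directions. This proves (b) and completes the proof of Theorem 1. ∎

### 3.2. Relativistic orbits

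Theorem 1 allows large ripples but needs small $\epsilon$. For small ripples, that restriction can be dropped.

**Theorem 2.** *In $AdS_5\times S^5$, take any flat orbit coming from infinity with $U>0$ and $l^4>8U^3$, and any spatial period. All smooth data $(X,u)$ that satisfy the constraints and are sufficiently close in $H^6$ to those of the orbit give a global solution with properties (b) and (c).*

*Proof.* Put $\kappa^2=1-s|\partial_tX|^2$, which is positive along the orbit. To second order in $G$, $B$ and the electric field $E$, the Lagrangian is

$$\frac{1-\kappa}s+\frac{|E|^2}{2\kappa}-\frac\kappa2\big(|G|^2+|B|^2\big)-\frac s{2\kappa}\sum_j(\partial_tX\cdot G_j)^2 .$$

On the orbit, its Hessian is positive in $(\partial_tX,E)$, negative in $(G,B)$, and has no mixed block. So $H$ is smooth near the orbit and $H_{uu}>0$ there. Nearby solutions thus stay close to it in $H^6$ on any fixed interval $[-T,T]$.

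The orbit escapes to infinity with non-zero limiting speed [1]. By (2.1) and (2.2), it satisfies $X=v_\pm t+O(1)$ and $P\to v_\pm\neq0$.

Choose $T$ large, and then the perturbation small. The free motion with the perturbed data at $t=T$ has $d_0\ge|v_+|t/2$ for $t\ge T$, and $M_1$ is bounded independently of $T$. On $I=[T,\infty)$, with $\Lambda=1$ and $\delta=\epsilon^2$, we get $K=O(T^{-3})$. Proposition 1 therefore applies for large $T$, whatever the value of $\epsilon$. The past is treated in the same way.

The proofs of (b) and (c) use quantitative estimates only at large $|t|$, so they carry over. ∎

## 4. Capture of a rippled brane

A flat brane is captured when its impact parameter is below a multiple of $\sqrt\epsilon$. Five directions are transverse to its velocity, so this set has measure of order $\epsilon^{5/2}$. We now show that ripples really lower the exponent to $1$.

**Theorem 3.** *Take one stack, at the origin, and any $\theta>0$. There are a profile and $c>0$ such that, for all small $\epsilon$, a set of impact vectors $|b|\le1$ of measure at least $c\epsilon$ has the following property. At some time $t_0$, depending on $b$, the data $(X_0,u_0)(t_0)$ satisfy $|\hat g-\eta|\le\theta$ everywhere. Yet they do not evolve into a global smooth timelike brane with $\inf|X|>0$.*

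Let $e_1,\dots,e_6$ be an orthonormal basis of the transverse space. The gauge field vanishes throughout this section.

**Crossing the horizon** Set $L=\epsilon=1$ and fix a large $\Delta$. Consider the flat data

$$X=-\Delta e_4,\qquad P=e_4,\tag{4.1}$$

which fall radially with some energy $U>0$.

**Lemma 2.** *Let real analytic periodic data extend holomorphically to a sufficiently large ball in $\mathbb C^3$, and be sufficiently close to (4.1) there. Then they have no global smooth timelike evolution with $\inf|X|>0$.*

*Proof.* Describe the brane by a map $Z(\tau,y)$ into global $AdS_5\times S^5$. Write $Z_\tau,Z_i$ for its derivatives and $\mathcal D$ for the bulk covariant derivative. Let $\gamma_{ij}=Z_i\cdot Z_j$ have determinant $\gamma$ and cofactor matrix $\Gamma^{ij}$. We use a gauge familiar from membrane theory [15]:

$$\varphi_i:=Z_\tau\cdot Z_i=0,\qquad \varphi_0:=Z_\tau\cdot Z_\tau+\gamma=0 .$$

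In this gauge the equation of motion is

$$\mathcal D_\tau Z_\tau=\mathcal D_i(\Gamma^{ij}Z_j)\pm F_{(5)}(\,\cdot\,,Z_\tau,Z_1,Z_2,Z_3)^\sharp ,\tag{4.2}$$

where $\sharp$ raises the free index. This is an analytic system in Cauchy-Kovalevskaya form, even where $\gamma$ vanishes. Contracting it with $Z_i$ and with $Z_\tau$ gives

$$\partial_\tau\varphi_i=\tfrac12\partial_i\varphi_0,\qquad \partial_\tau\varphi_0=2\,\partial_i(\Gamma^{ij}\varphi_j).$$

Analytic solutions therefore preserve the gauge conditions.

For the flat solution, $x=y$ and $\gamma=r^6$, where $r=|X|$. Energy conservation gives

$$\frac{dr}{d\tau}=-\sqrt{U^2+2Ur^4},\qquad \frac{dt}{d\tau}=r^2+\frac U{r^2}.$$

Thus $r$ crosses zero analytically at a finite $\tau$. Near the crossing $dt/dr=-r^{-2}+O(r^6)$, so $t-1/r$ is analytic in $r$. The embedding coordinates of $AdS_5$ are

$$\mathcal Y^+=r,\qquad \mathcal Y^\mu=rx^\mu,\qquad \mathcal Y^-=r^{-1}+r\,x_\mu x^\mu .$$

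All of them are analytic through the crossing, and polynomial in $y$. The flat solution therefore solves (4.2) on $[0,\tau_1]\times\mathbb C^3$, for some $\tau_1$ at which $\mathcal Y^+<0$.

Now let a sequence of data converge to (4.1) uniformly on compact subsets of $\mathbb C^3$. We take $y=x$ initially and $Z_\tau$ equal to $\sqrt\gamma$ times the future unit normal to the initial slice within the brane. The data for (4.2) then converge in the same sense.

The Cauchy-Kovalevskaya theorem, with continuous dependence on holomorphic data [16], propagates this convergence near $y=0$ for a time step $\tau_0>0$. By compactness, one step size works for every starting time in $[0,\tau_1]$. The same step works near every $y_0\in\mathbb C^3$. Indeed, complex translations of $x$ act linearly on the $\mathcal Y$, preserve (4.2), and shift the label $y$ of the flat solution.

Convergence on compact sets thus survives each step. After finitely many steps we reach $\tau_1$. All data sufficiently close to (4.1), on a sufficiently large ball, consequently give an analytic solution with $\mathcal Y^+(\tau_1,0)<0$.

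Suppose such data had a global smooth timelike evolution $X(t,x)$ avoiding the stack. It would solve an analytic hyperbolic system with principal part $\hat g^{\mu\nu}\partial_\mu\partial_\nu X$. Smooth solutions of such systems with analytic Cauchy data are analytic [17]. By Cauchy-Kovalevskaya uniqueness, the curve $Z(\tau,0)$ lies on the graph of $X$ for small $\tau$.

This is an identity between analytic functions of $\tau$, so it persists up to the first zero of $\mathcal Y^+$. Along the curve, $|X|=\mathcal Y^+\to0$. ∎

**Proof of Theorem 3** For a small $\beta>0$, take the profile

$$Y=t\,e_4+\beta\cos(2\pi t)\sum_{j=1}^3\sin(2\pi x^j)\,e_j .$$

Consider the impact vectors

$$b=-Y(t_*,x_*)+\sqrt\epsilon\,\zeta,$$

where $|t_*|,|x_*^j|\le\frac18$, $\zeta\in{\rm span}(e_5,e_6)$ and $|\zeta|\le\beta$. The map $(t_*,x_*,\zeta)\mapsto b$ is injective, with Jacobian at least $c\beta^3\epsilon$. These vectors fill a set of measure at least $c\beta^5\epsilon$.

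Start at $t_0=t_*-\Delta\sqrt\epsilon$. On this whole slice $X_0\cdot e_4=-\Delta\sqrt\epsilon$, so $s\le\Delta^{-4}$. Fix $\Delta$ large enough that $|\hat g-\eta|\le\theta$.

Move $(t_0,x_*)$ to the origin and divide all coordinates, including $X$, by $\sqrt\epsilon$. The parameter $\epsilon$ becomes $1$. On any fixed ball in $\mathbb C^3$, the rescaled data differ from (4.1) by $O(\beta)$, uniformly in $(t_*,x_*,\zeta)$ and in $\epsilon\le\beta$. Fix $\beta$ small enough for Lemma 2 to apply. ∎

## 5. Range of validity

Several limits of these results should be kept in mind.

1. As in [1], we neglect the backreaction of the probe and work with the induced metric. The fields are classical and periodic. Theorem 1 is useful when $\epsilon$ is small in terms of $M$, and we have not computed its constants.

2. Proposition 1 uses only the bounds (2.2). These survive the addition of $1$ to $h$ while the brane is within a distance of order $L$ of the stacks. The estimates in (a) therefore also hold in the asymptotically Minkowski throat of [1], on any interval around $t_0$ during which the free motion stays inside the throat.

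3. The unwarped transverse space is flat. On a conifold, the free equation is replaced by a wave map equation. Large wave maps into curved targets can blow up [18], so that case needs further work.

4. The ripples are not damped. They become small relative to $|X|$, so the metric approaches the Friedman form, but the local expansion rate can keep a finite contrast. We make no new claim about the flatness problem or the primordial spectrum.

5. In Theorem 3 the starting time depends on $b$, as Theorem 1 allows. We do not determine whether the brane reaches the stack smoothly or becomes singular first.

## 6. Summary and Conclusions

The Slingshot bounce was previously known for homogeneous branes and their linear perturbations. We have established it for the full bosonic action (1.1) with no symmetry beyond spatial periodicity.

1. **Genericity** Every smooth profile with non-zero total momentum bounces, except for impact vectors of measure $O(\epsilon)$. If $b$ is drawn from a bounded density on a ball, the probability of failure is $O(\epsilon)$.

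2. **Horizon** The bouncing Universe is causally geodesically complete, has bounded curvature, and has no particle horizon.

3. **Isotropy** Shear and Weyl curvature obey the uniform bounds of Theorem 1(d), even for large ripples and electromagnetic fields. No chaotic anisotropic phase precedes the bounce.

4. **Stability** Every flat bouncing orbit in $AdS_5\times S^5$ is nonlinearly stable in both time directions.

5. **Capture** Ripples can raise the measure of the failures from order $\epsilon^{5/2}$ to order $\epsilon$, and no further.

The power $\rho^2$ in Lemma 1 is the codimension of the brane history in transverse space. For a D$p$-brane the same count gives $(9-p)-(p+1)=8-2p$, which is positive only for $p\le3$. A purely radial truncation has no such codimension at all. The angular directions, which supply the centrifugal barrier in [1], are thus also what protects the bounce from inhomogeneities.
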